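\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of Asymptotic Weighted Envy-Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that $m$ items are divided among $n$ agents who have independent random utilities and whose weights differ by a bounded factor.
Manurangsi, Suksompong, and Yokoyama proved that the weighted picking sequence is weighted envy-free with high probability when $m=\Omega(n\log n/\log\log n)$.
We give a short, self-contained proof of this theorem.
The probabilistic part is a union bound over the picks of the envied agent, together with the fact that the standard $T$-dimensional simplex has volume $1/T!$.
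It uses no concentration inequality and no lower bound on the density of the utilities.
We also show that the same authors' existence theorem for weighted proportionality can be proved without matchings.
\end{abstract}

\section{Introduction}

When indivisible items are shared among parties with different entitlements, it is natural to compare bundles per unit of entitlement.
An allocation is \emph{weighted envy-free} if, by this measure, nobody prefers another agent's bundle to her own \citep{CISZ21}.
Some instances admit no such allocation, so one asks how many items are needed before a random instance is likely to admit one.

For $n$ agents with equal weights, \citet{MS21} showed that round-robin succeeds with $m=\Omega(n\log n/\log\log n)$ items, and no algorithm can improve this order in general \citep{MS20}.
\citet[Thm.~1]{MSY25} extended the result to weights of bounded ratio, using the weighted picking sequence in place of round-robin.

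Both proofs follow one agent's utilities through the run of the algorithm.
They represent the values of her picks as a chain of maxima of truncated distributions, show that this chain stays above $1/2$ for long enough, rescale her values for another agent's picks by the chain, and apply a tail bound to the rescaled values.
The weighted proof imports four results from the unweighted one for these steps, and adds Abel summation and estimates of when each agent picks.
Can one bound the probability of envy without determining how these values are distributed?

\subsection{Our Results}

In Section~\ref{sec:WEF}, we show that one can.
If the utilities have density at most $\beta$ and the weights have ratio at most $C$, then the weighted picking sequence fails to be weighted envy-free with probability at most
\[
    n^2\cdot\frac{(2\beta)^T}{T!},\qquad\text{where } T=\left\lfloor\frac{m}{2Cn}\right\rfloor .
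\]
This gives the theorem of \citet{MSY25} in full, for the same algorithm.
The constant in the bound on $m$ does not depend on the distribution, and the density need not be bounded from below.

We start from the same observation as the earlier proofs: if agent $i$ envies agent $j$, then $i$ values $j$'s picks almost as highly as her own preceding picks, with a total shortfall of less than $1$.
The new step is to \emph{guess the first $T$ picks of $j$ and reserve them for her}.
The other agents can then be simulated without looking at $j$'s utilities or at anyone's utilities for the reserved items.
There are at most $m^T$ guesses.
A guess agrees with $j$'s utilities with probability at most $(2/m)^T$.
Independently, $i$'s utilities for the reserved items fall in the simplex that envy requires with probability at most $\beta^T/T!$.
The product of these three numbers is our bound for the pair $i,j$.
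None of the four steps above is needed, because the volume of the simplex does not depend on the values of $i$'s own picks.

In Section~\ref{sec:WPROP}, which is independent of Section~\ref{sec:WEF}, we also shorten the proof of the existence theorem for weighted proportionality \citep[Thm.~3]{MSY25}.

\subsection{Further Related Work}

\citet{DGKPS14} were the first to study envy-freeness for random utilities, and proved existence for $m=\Omega(n\log n)$.
\citet{BG22} carried the round-robin theorem over to agent-specific distributions by reusing the analysis of \citet{MS21}.
\citet{BHPV24} analyzed round-robin beyond additive utilities when $m=\omega(n^2)$.
They used the fact that, to one agent, the picks of the others look uniformly random; the same symmetry is behind our factor $(2/m)^T$.

The weighted picking sequence is due to \citet{CISZ21}, who proved that it guarantees weighted envy-freeness up to one item.
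\citet{WZZ23} reproved this guarantee using integrals, a device that we borrow in Lemma~\ref{lem:gaps}.
\citet{GNS25} obtained weighted envy-freeness with high probability from a mechanism that is truthful in expectation; for weights of bounded ratio, their result requires $m=\Omega(n\log n)$.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and logarithms are natural.
The agents form the set $N=[n]$ and the items form the set $M=[m]$.
Agent $i$ has a weight $w_i>0$ and values a bundle $S\subseteq M$ at $u_i(S)=\sum_{g\in S}u_i(g)$.
The largest weight is $w_{\max}$, the smallest is $w_{\min}$, and the total is $W$.

An \emph{allocation} $(A_1,\dots,A_n)$ partitions $M$ among the agents.
We say that $i$ \emph{envies} $j$ if $u_i(A_i)/w_i<u_i(A_j)/w_j$.
The allocation is \emph{weighted envy-free (WEF)} if no agent envies another, and \emph{weighted proportional (WPROP)} if $u_i(A_i)\ge (w_i/W)\,u_i(M)$ for every $i$.

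The $nm$ utilities $u_i(g)$ are independent samples from a distribution $\cD$ on $[0,1]$ that has a density.
They are almost surely distinct, so we ignore ties among them.
Following \citet{MS21}, we call $\cD$ \emph{PDF-bounded} if its density lies between two positive constants $\alpha$ and $\beta$ on all of $[0,1]$.
``With high probability'' means with probability tending to $1$ as $n\to\infty$.
As in the earlier work, the hypothesis $m=\Omega(n\log n/\log\log n)$ is understood with a sufficiently large constant; \citet{MSY25} use $10^6C\beta/\alpha$, where $C$ bounds the weight ratio.

We record one elementary fact.

\begin{lemma}\label{lem:simplex}
Let $Y_1,\dots,Y_T$ be independent random variables with densities at most $\beta$, and let $a_1,\dots,a_T$ be real numbers.
The probability that the differences $a_\ell-Y_\ell$ are all nonnegative and sum to at most $1$ is at most $\beta^T/T!$.
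\end{lemma}

\begin{proof}
The vector of differences has density at most $\beta^T$, and the simplex $\{z\in\mathbb{R}_{\ge0}^T: z_1+\dots+z_T\le1\}$ has volume $1/T!$.
\end{proof}

\section{Weighted Envy-Freeness}
\label{sec:WEF}

The weighted picking sequence is shown as Algorithm~\ref{alg:WPS}, where $t_k$ counts the items that agent $k$ currently holds.
We call each iteration a \emph{step}, or a \emph{turn} of the agent who picks in it.
As usual, ties between agents are broken by a rule that does not look at the utilities, so the order of turns is fixed in advance.

\begin{algorithm}[ht]
\caption{Weighted picking sequence \citep{CISZ21}}
\label{alg:WPS}
\begin{algorithmic}[1]
    \STATE $A_k\leftarrow\emptyset$ and $t_k\leftarrow0$ for every $k\in N$
    \WHILE{some item remains}
        \STATE choose an agent $k$ with the smallest $t_k/w_k$
        \STATE move $k$'s favorite remaining item to $A_k$, and increase $t_k$ by $1$
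    \ENDWHILE
    \RETURN $(A_1,\dots,A_n)$
\end{algorithmic}
\end{algorithm}

\subsection{A Consequence of Envy}

Fix distinct agents $i$ and $j$, and let $g_1,\dots,g_q$ be the picks of $j$ in order.
Define the \emph{cap} $c_\ell$ as $i$'s utility for the last item that $i$ took before $j$'s $\ell$-th turn, or as $1$ if $i$ has taken nothing by then.
Since $i$ always takes her favorite remaining item, each \emph{gap} $c_\ell-u_i(g_\ell)$ is nonnegative.

The following deterministic lemma is implicit in the proof of \citet{MSY25}.
We derive it by integration, in the manner of \citet{WZZ23}.

\begin{lemma}\label{lem:gaps}
If $i$ envies $j$, then $\sum_{\ell=1}^q\bigl(c_\ell-u_i(g_\ell)\bigr)<1$.
\end{lemma}

\begin{proof}
Let $\rho=w_i/w_j$, and let $x_1\ge\dots\ge x_p$ be $i$'s utilities for her own picks in order.
For $\ell\in[q-1]$, when $j$ is chosen for her $(\ell+1)$-st turn we have $t_i/w_i\ge\ell/w_j$, so $p\ge t_i\ge\rho\ell$.
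Hence $c_{\ell+1}=x_{t_i}\le x_{\lceil z\rceil}$ for all $z\in(\rho(\ell-1),\rho\ell]$.
These intervals are disjoint, have length $\rho$, and lie in $(0,p]$.
Therefore
\[
    \rho\sum_{\ell=2}^q c_\ell\;\le\;\int_0^p x_{\lceil z\rceil}\,dz\;=\;u_i(A_i)\;<\;\rho\sum_{\ell=1}^q u_i(g_\ell),
\]
where the last inequality says that $i$ envies $j$.
Divide by $\rho$ and use $c_1\le1$.
\end{proof}

\subsection{Asymptotic Result}

We can now state and prove the main theorem.
It applies in particular to every PDF-bounded distribution.

\begin{theorem}\label{thm:WEF}
Suppose that $\cD$ has density at most $\beta$ and that $w_{\max}/w_{\min}\le C$, and let $T=\lfloor m/(2Cn)\rfloor$.
The output of Algorithm~\ref{alg:WPS} fails to be WEF with probability at most $n^2(2\beta)^T/T!$.
In particular, if $\beta$ is a constant and $m\ge10Cn\log n/\log\log n$, then the output is WEF with probability at least $1-1/n$ for all sufficiently large $n$.
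\end{theorem}

\begin{proof}
The bound is trivial for $T=0$, so let $T\ge1$.
Fix distinct agents $i$ and $j$.
In any step that begins with $t_j\le T-1$, the chosen agent $k$ has $t_k\le (w_k/w_j)\,t_j\le CT-1$.
Each agent thus picks in at most $CT$ such steps, and there are at most $CnT\le m/2$ such steps in all.
Hence $j$ has at least $T$ turns, and her first $T$ turns occur within the first $m/2$ steps.

Fix a sequence $B=(b_1,\dots,b_T)$ of distinct items.
The \emph{$B$-run} follows the same order of turns up to $j$'s $T$-th turn, with two changes: $j$ is handed $b_\ell$ on her $\ell$-th turn, and every other agent takes her favorite remaining item \emph{outside $B$}.
In this run, let $R_\ell$ be the set of items remaining just before $j$'s $\ell$-th turn (including $b_\ell,\dots,b_T$), and let $c^B_\ell$ be the cap at that turn.

Suppose that, in the real run, $(g_1,\dots,g_T)=B$ and $i$ envies $j$.
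Then no agent other than $j$ ever picks from $B$, so forbidding such picks changes nothing, and the two runs agree up to $j$'s $T$-th turn.
By Lemma~\ref{lem:gaps} and the nonnegativity of the gaps, both of the following events occur:
\begin{enumerate}
    \item[(a)] for every $\ell\in[T]$, item $b_\ell$ is $j$'s favorite in $R_\ell$;
    \item[(b)] the numbers $c^B_\ell-u_i(b_\ell)$, for $\ell\in[T]$, are nonnegative and sum to at most $1$.
\end{enumerate}

To bound the probability that (a) and (b) both occur, condition only on the utilities $u_k(g)$ with $k\ne j$ and $g\notin B$.
These determine the $B$-run, so all $R_\ell$ and $c^B_\ell$ are now fixed.
Event (a) then depends only on $u_j$, and event (b) only on $u_i(b_1),\dots,u_i(b_T)$.
These utilities are still independent samples from $\cD$.
Thus (a) and (b) are independent, and (b) has probability at most $\beta^T/T!$ by Lemma~\ref{lem:simplex}.

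For (a), note that $R_\ell\subseteq R_h\setminus\{b_h\}$ whenever $h<\ell$.
The first $\ell-1$ requirements in (a) are therefore unaffected by permuting $j$'s utilities on $R_\ell$.
Given these requirements, every item of $R_\ell$ is equally likely to be her favorite in $R_\ell$.
Since $|R_\ell|\ge m/2$, event (a) has probability $\prod_{\ell=1}^T1/|R_\ell|\le(2/m)^T$.

These bounds hold whatever values we conditioned on.
Summing over the at most $m^T$ sequences $B$ gives
\[
    \Pr[i\text{ envies }j]\;\le\; m^T\cdot\left(\frac2m\right)^T\cdot\frac{\beta^T}{T!}\;=\;\frac{(2\beta)^T}{T!},
\]
and a union bound over the pairs $i,j$ proves the first claim.

For the second claim, when $n$ is large we have $T\ge4\log n/\log\log n$, and hence $2e\beta/T\le(\log n)^{-3/4}$.
As $T!\ge(T/e)^T$, the failure probability is at most
\[
    n^2\left(\frac{2e\beta}{T}\right)^T\le n^2(\log n)^{-3\log n/\log\log n}=\frac1n.\qedhere
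\]
\end{proof}

The proof yields two further improvements.
First, it never compares the utilities of different agents, so each agent may have her own distribution on $[0,1]$ with density at most $\beta$.
For equal weights, this recovers the round-robin result of \citet{BG22}.
Second, for a constant $\delta\in(0,1)$ we may take $T=\lfloor(1-\delta)m/(Cn)\rfloor$.
Then $|R_\ell|\ge\delta m$, and the failure probability is at most $n^2(\beta/\delta)^T/T!$.
If $m\ge KCn\log n/\log\log n$ for a constant $K$, this is at most $n^{2-(1-\delta)K+o(1)}$.
So any $K>2$ gives a WEF allocation with high probability.

\section{Weighted Proportionality}
\label{sec:WPROP}

\citet{MSY25} also located the threshold for WPROP at $m=n/(1-\mu)$, where $\mu$ is the mean of $\cD$.
For the existence half, they assign each agent a quota of high-value items and fill the quotas by verifying Hall's condition in a random graph.
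We keep their form of quotas, but choose the parameters so that a constant fraction of the items is left over.
The agents can then fill their quotas one after another.
This procedure is the standard serial dictatorship with quotas (see, e.g., \citealp{HL15}).

We use the inequality of \citet{H63}: if $X$ is a sum of $d$ independent random variables with values in $[0,1]$ and $\lambda>0$, then each of the events $X\ge\E[X]+\lambda d$ and $X\le\E[X]-\lambda d$ has probability at most $e^{-2\lambda^2d}$.

\begin{theorem}[\citealp{MSY25}]\label{thm:WPROP}
Fix a PDF-bounded distribution $\cD$ with mean $\mu\in(0,1)$ and constants $C\ge1$ and $\varepsilon>0$.
If $w_{\max}/w_{\min}\le C$ and $m\ge(1+\varepsilon)n/(1-\mu)$, then a polynomial-time algorithm finds a WPROP allocation with high probability.
\end{theorem}

\begin{proof}
Choose a constant $\eta\in(0,1)$ small enough that
\[
    \gamma:=1-\frac{\mu+\eta}{1-\eta}-\frac{1-\mu}{1+\varepsilon}>0,
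    \qquad\text{and let}\qquad
    s_i=\left\lceil\frac{\mu+\eta}{1-\eta}\cdot\frac{w_i}{W}\cdot m\right\rceil .
\]
Such an $\eta$ exists because $\gamma\to(1-\mu)\varepsilon/(1+\varepsilon)$ as $\eta\to0$.
We have $\sum_i s_i\le\frac{\mu+\eta}{1-\eta}\,m+n\le(1-\gamma)m$ and $s_i\le Cm/n+1\le(C+1)m/n$.
For $i=1,\dots,n$ in turn, let agent $i$ take her $s_i$ favorite remaining items.
Distribute the leftover items arbitrarily.

The set available to agent $i$ contains at least $\gamma m$ items and is determined by $u_1,\dots,u_{i-1}$.
Given this set, each of its items is worth at least $1-\eta$ to her independently with probability at least $\alpha\eta$.
Two applications of Hoeffding's inequality show that, except with probability $e^{-\Omega(m)}$, the set contains at least $\alpha\eta\gamma m/2$ such items and $u_i(M)\le(\mu+\eta)m$.
For large $n$ we have $\alpha\eta\gamma m/2\ge s_i$, so in this case
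\[
    u_i(A_i)\ge(1-\eta)s_i\ge\frac{w_i}{W}(\mu+\eta)m\ge\frac{w_i}{W}\,u_i(M).
\]
Since $m\ge n$, the probability that this fails for some agent is at most $ne^{-\Omega(m)}=o(1)$.
\end{proof}

\section{Conclusion and Future Work}

Reserving the picks of the envied agent reduces the analysis of the weighted picking sequence to the volume of a simplex.
It also explains the order $\log n/\log\log n$ of the number of items per agent: this is where $T!$ overtakes the $n^2$ pairs of agents.

Our argument shows that $(2+\varepsilon)Cn\log n/\log\log n$ items suffice for every constant $\varepsilon>0$, but we have not proved a matching lower bound.
It would be interesting to find the best leading constant for the existence of WEF allocations, and to learn whether a picking sequence attains it.

\end{document}
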